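# Reweighted $\ell_1$ Minimization Overcomes the Donoho–Tanner Phase Transition for Every Signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exact recovery of a $k$-sparse vector $\beta\in\mathbb R^p$ from $y=X\beta$, where $X$ is an $n\times p$ matrix with independent entries, $n/p\to\delta$ and $k/p\to\epsilon$. The phase transition of $\ell_1$ minimization is the Donoho–Tanner curve $\delta=M_1(\epsilon)$. Reweighted $\ell_1$ minimization is widely used to improve on this curve. To our knowledge, an improvement has been proved only for random amplitudes with enough mass near zero.

We prove that one reweighting step strictly lowers the phase transition for every $\epsilon\in(0,1)$, uniformly over all signals. We then determine the size of the gain. With $L=\log(1/\epsilon)\to\infty$, the best worst-case phase transition attainable with one reweighting step is
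$$\epsilon\Big(2L-(2+o(1))\sqrt{2L\log L}\Big),$$
whereas $M_1(\epsilon)=\epsilon(2L-3\log L+O(1))$. Both results come from a second-order analysis of the kind that Weng, Maleki and Zheng introduced for bridge regression.

**Keywords:** reweighted $\ell_1$ minimization, phase transition, second-order term, exact recovery.

## 1. Introduction

### 1.1. Objective

The standard estimate of a sparse vector $\beta$ from $y=X\beta$ is
$$\hat\beta\in\arg\min_b\|b\|_1\quad\text{subject to } Xb=y. \tag{1.1}$$
For Gaussian $X$, this program recovers $\beta$ with high probability if $\delta>M_1(\epsilon)$ and fails if $\delta<M_1(\epsilon)$ [1, 2]. Here
$$M_1(\epsilon)=\min_{\chi\ge0}\ (1-\epsilon)\,\mathbb E\,\eta^2(Z;\chi)+\epsilon(1+\chi^2), \tag{1.2}$$
with $Z\sim N(0,1)$ and $\eta(u;\chi)=\operatorname{sign}(u)(|u|-\chi)_+$. The values of the nonzero entries play no role.

Candès, Wakin and Boyd [3] proposed to follow (1.1) with
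$$\min_b\ \sum_{j=1}^p w_j|b_j|\quad\text{subject to } Xb=y, \tag{1.3}$$
where $w_j$ is small when $|\hat\beta_j|$ is large. In their experiments this recovers signals that (1.1) misses. We ask two questions. Does reweighting move the phase transition for every signal? If so, how far?

### 1.2. Limitations of the existing analysis and our solution

Khajehnejad, Xu, Avestimehr and Hassibi [4] proved a strict improvement when the nonzero entries are drawn from a density that does not vanish to infinite order at zero. They control the error of (1.1) through the $\ell_1$ mass of the smallest nonzero entries. This is informative only if those entries are much smaller than the typical ones, so it gives nothing for $\pm1$ signals. Stojnic [5] asked for a polynomial-time improvement on (1.1), and showed that a sufficiently good guess of the support would provide one.

Our starting point is the small-error analysis of Weng, Maleki and Zheng [6]. They showed that $M_1(\epsilon)$ is the first term in the expansion of a scalar denoising risk as the noise level $\sigma$ tends to zero. The second term is negative and depends on the amplitudes. It is exponentially small in $\sigma^{-2}$ when they are bounded away from zero.

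We use the fact that this second term never vanishes. If a fixed fraction of the nonzero entries is at most a fixed multiple of $\sigma$, the risk lies below $M_1(\epsilon)$ by a fixed amount. Every signal has such a scale $\sigma$ that is still far below most of its nonzero entries. Hence, slightly below the phase transition, (1.1) fails with an error that is small compared with most of the signal.

**Informal Result 1.** For each $\epsilon\in(0,1)$ there is $\gamma>0$ such that, if $\delta>M_1(\epsilon)-\gamma$, one reweighting step recovers any given $k$-sparse vector exactly with high probability.

As $\epsilon\to0$, plain and reweighted $\ell_1$ minimization turn out to have the same first-order threshold $2\epsilon\log(1/\epsilon)$. As in [6], the second-order term separates them.

**Informal Result 2.** Let $L=\log(1/\epsilon)$ be large. A suitable reweighting step saves about $2k\sqrt{2L\log L}$ measurements on every signal. On signals with equal nonzero entries, no reweighting step saves more.

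### 1.3. Organization of the paper

Section 2 sets up the framework and Section 3 states the results. Section 4 compares them with earlier work, and Section 5 lists what remains open. Sections 6 and 7 contain the proofs.

## 2. The asymptotic framework

**Definition 1.** A sequence of instances $\{\beta(p),X(p)\}$ is *admissible* with parameters $(\delta,\epsilon)\in(0,1)^2$ if the following hold:

- $\beta(p)$ is deterministic with exactly $k$ nonzero entries, and $k/p\to\epsilon$.
- $X(p)$ is $n\times p$, and $n/p\to\delta$.
- The entries of $X(p)$ are independent and symmetric, with unit variance and uniformly bounded fifth moments.

The nonzero entries of $\beta$ are arbitrary. Their empirical distribution need not converge, and their dynamic range may grow at any rate.

We write $S$ for the support, put $s_j=\operatorname{sign}(\beta_j)$, and call the indices outside $S$ *nulls*. We take $\hat\beta$ to be a solution of (1.1) with at most $n$ nonzero entries; a basic solution has this property. We abbreviate "with probability tending to one" as w.h.p.

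**Definition 2.** A *reweighting rule* $W$ produces weights $w\in[0,1]^p$ with $w_j=1$ whenever $\hat\beta_j=0$. It *succeeds* if $\beta$ is the unique solution of (1.3). Its *phase transition* $\delta_W(\epsilon)$ is the infimum of those $\delta_0$ such that, for every $\delta\in(\delta_0,1)$, it succeeds w.h.p. along every admissible sequence with parameters $(\delta,\epsilon)$.

Weights can be rescaled, so the normalization only says that the zeros of $\hat\beta$ receive the largest weight. The rule $w\equiv1$ has phase transition $M_1(\epsilon)$.

The randomness of $X$ enters only through the next lemma. It is due to Gordon [7] and Amelunxen et al. [8] for Gaussian matrices, and to Oymak and Tropp [9] in general.

**Lemma 1.** Let $E_p\subset\mathbb R^p\setminus\{0\}$ be deterministic, let $\mathbf Z\sim N(0,I_p)$, and put $\Gamma_p=\sup_{h\in E_p}\langle \mathbf Z,h\rangle/\|h\|_2$. Fix $c>0$.

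(i) If $\Gamma_p\le(1-c)\sqrt n$ w.h.p., then $\ker X\cap E_p=\emptyset$ w.h.p.

(ii) If $E_p$ is compact and convex and $\Gamma_p\ge(1+c)\sqrt n$ w.h.p., then $\ker X\cap E_p\ne\emptyset$ w.h.p.

Theorem I of [9] is stated for compact sets whose statistical dimension $d=\mathbb E(\Gamma_p)_+^2$ is at least proportional to $p$. It gives the two conclusions when $n\ge(1+c)d$ and $n\le(1-c)d$, respectively. Our version follows because Gaussian concentration gives $\sqrt d=(\Gamma_p)_++O_P(1)$. To meet the side conditions in (i), replace $E_p$ by the closure of its radial projection and add the unit sphere of a subspace of dimension $\lfloor n/2\rfloor$.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and define
$$r(a,\chi)=\mathbb E\big(\eta(a+Z;\chi)-a\big)^2.$$
This function is even in $a$ and has derivative $2a\,\mathbb P(|a+Z|\le\chi)$. It extends continuously to $a=\pm\infty$ with value $1+\chi^2$. Therefore
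$$a^2\,\mathbb P(|a+Z|\le\chi)\le r(a,\chi)\le\min\{r(0,\chi)+a^2,\ 1+\chi^2\},\qquad r(0,\chi)\le 4\phi(\chi)/\chi^3. \tag{2.1}$$
For $\epsilon\in(0,1)$ the minimizer in (1.2) is positive, because the derivative at $\chi=0$ is negative.

## 3. Our main contributions

### 3.1. Results for fixed $\epsilon$

Let $T_m$ index the $m$ largest entries of $|\hat\beta|$, with ties broken arbitrarily. If $\hat\beta$ has fewer than $m$ nonzero entries, let $T_m$ be its support. We consider two rules.

- **Rule A.** Fix $\omega_0\in[0,1)$. Put $w_j=\omega_0$ on $T_k$ and $w_j=1$ elsewhere. For $\omega_0>0$ this is the algorithm of [4].
- **Rule B.** Fix $f\in(0,1)$ and a nonincreasing Lipschitz function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=1$ and $\omega(1/2)<1$. Put $w_j=\omega(|\hat\beta_j|/\tau)$, where $\tau$ is the $\lfloor fk\rfloor$-th largest entry of $|\hat\beta|$. If $\tau=0$, put $w\equiv1$. The choice $\omega(x)=1/(1+x)$ gives the weights $w_j\propto1/(|\hat\beta_j|+\tau)$ of [3].

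**Theorem 3.1.** Let $\epsilon\in(0,1)$, and let $W$ be Rule A or Rule B. Then $\delta_W(\epsilon)<M_1(\epsilon)$.

The theorem is proved in Section 6. We note three features. (i) The gap depends only on $\epsilon$ and the rule, so it covers $\pm1$ signals and signals spread over any number of scales. (ii) Recovery is exact and takes two linear programs. (iii) The proof also applies to weights computed from $\beta$ itself, so further reweighting steps keep returning $\beta$.

### 3.2. Results for $\epsilon\to0$

Put $L=\log(1/\epsilon)$ and define
$$\delta_c(\epsilon)=\epsilon\big(2L-2c\sqrt{2L\log L}\big).$$

- **Rule C.** Let $f=L^{-1/2}\log L$ and $m=\lfloor fk\rfloor$. Put $w_j=0$ on $T_m$ and $w_j=1$ elsewhere.

**Theorem 3.2.** (i) For every $c\in(0,1)$ and all sufficiently small $\epsilon$, Rule C has phase transition at most $\delta_c(\epsilon)$.

(ii) Let $c>1$, let $\epsilon$ be sufficiently small, and let $\delta=\delta_c(\epsilon)$. Suppose that the nonzero entries of $\beta$ are all equal. Then w.h.p. $\beta$ is not a solution of (1.3) for any $w\in[0,1]^p$ that equals one on the zeros of $\hat\beta$.

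Consequently, as $\epsilon\to0$,
$$\inf_W\delta_W(\epsilon)=\epsilon\Big(2L-(2+o(1))\sqrt{2L\log L}\Big). \tag{3.1}$$

The theorem is proved in Section 7. Part (ii) covers even weights chosen with knowledge of $\beta$.

For comparison, (1.2) gives $M_1(\epsilon)=\epsilon(2L-3\log L+O(1))$. Reweighting thus leaves the first term unchanged and raises the order of the second from $\log L$ to $\sqrt{L\log L}$.

A second comparison is with the minimax risk $M(\epsilon)$ of estimating an $\epsilon$-sparse normal mean by an arbitrary denoiser. This is the phase transition of approximate message passing (AMP) with the minimax denoiser [10]. Its two-term expansion [11, 12] is the right side of (3.1). So two linear programs match that benchmark to second order, with exact recovery and for all signals.

## 4. Related work

### 4.1. Other analyses of reweighting

The closest work is [4]. The plan of Section 6 is taken from it: show that (1.1) nearly finds the support, then show that (1.3) tolerates a few errors. The new ingredient is an error bound for (1.1) that is informative for every signal. We are not aware of an earlier sharp expansion of the worst-case threshold, or of a converse covering all weights.

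Zero weights on an estimated support appear in [5, 13]. Needell [14] analyzed reweighting under restricted isometry assumptions, which do not reach the phase transition. Kaushik, Romberg and Muthukumar [15] obtained exact asymptotics for reweighted least squares with fresh data at each step. Here both steps use the same data.

### 4.2. Other analysis frameworks

Donoho, Johnstone and Montanari [10] showed by state evolution that AMP can pass $M_1(\epsilon)$ without knowing the amplitude distribution. That analysis fixes a limiting distribution and lets $p\to\infty$ before the number of iterations grows. It gives vanishing mean square error, but not exact recovery uniformly over signals. Global $\ell_q$ minimization with $q<1$ is nonconvex, and its worst-case weak threshold can be worse than that of (1.1) [16].

The equations in Proposition 1 below are the noiseless limit of the LASSO state evolution [17]; see [18] for noisy interpolation. Our derivation follows the Gaussian comparison approach of [19, 20]. We give a full proof because we need exact constraints and amplitudes that escape to infinity.

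## 5. Discussion

The gap that our proof gives in Theorem 3.1 is very small, and we have not optimized it. We do not determine $\delta_W(\epsilon)$ at fixed $\epsilon$, nor do we claim that it reaches $M(\epsilon)$. The converse in Theorem 3.2 concerns one reweighting step. The agreement with $M(\epsilon)$ suggests that further steps cannot change the second-order term, but we have not proved this.

## 6. Proof of Theorem 3.1

### 6.1. Roadmap of the proof

Write
$$\hat h=\hat\beta-\beta,\qquad F(h)=\|\beta+h\|_1-\|\beta\|_1.$$
Then $\hat h$ minimizes the convex function $F$ over $\ker X$, and $F(\hat h)\le F(0)=0$.

1. Section 6.2 isolates the negative second-order term and uses it to bound $\|\hat h\|_2$.
2. Section 6.3 shows that (1.3) succeeds simultaneously for all weights in a deterministic class. This removes the dependence between $w$ and $X$.
3. Section 6.4 shows that Rules A and B produce weights in that class.

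### 6.2. Bounding the error below the phase transition

For $\chi>0$ define
$$Q(a,\chi)=\mathbb E\max_{t\in\mathbb R}\big\{2Zt-t^2-2\chi(|a+t|-|a|)\big\}.$$

**Lemma 2.** $Q(\cdot,\chi)$ extends continuously to $[-\infty,\infty]$, with $Q(0,\chi)=r(0,\chi)$ and $Q(\pm\infty,\chi)=1+\chi^2$. Moreover,
$$Q(a,\chi)\le 1+\chi^2-\chi^2\,\Phi(-|a|). \tag{6.1}$$

*Proof.* By symmetry we may take $a\ge0$. Put $u=a+Z$. The maximum is attained at $a+t=\eta(u;\chi)$ and equals
$$Z^2-u^2+\eta^2(u;\chi)+2\chi a=(Z-\chi)^2-J(u),\qquad J(u)=(u-\chi)^2-\eta^2(u;\chi).$$
We have $J(u)=0$ for $u\ge\chi$, $J(u)=(\chi-u)^2$ for $|u|\le\chi$, and $J(u)=4\chi|u|$ for $u\le-\chi$. Thus $J(u)\ge\chi^2\mathbf 1\{u\le0\}$. All claims follow by taking expectations. ∎

**Lemma 3.** Let $\chi>0$ be fixed and let $\sigma_p>0$ be deterministic. If
$$\limsup_{p\to\infty}\frac1p\sum_jQ(\beta_j/\sigma_p,\chi)<\delta,$$
then $\|\hat h\|_2^2<n\sigma_p^2$ w.h.p.

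*Proof.* Rescale $\beta$ so that $\sigma_p=1$. The maximum over $h$ of $2\langle\mathbf Z,h\rangle-\|h\|_2^2-2\chi F(h)$ is a sum of independent terms. The $j$-th term has mean $Q(\beta_j,\chi)$ and lies in $[0,(|Z_j|+\chi)^2]$. So for some $c>0$ the maximum is at most $(1-2c)n$ w.h.p.

On that event, every $h$ in $E=\{h:F(h)\le0,\ \|h\|_2^2=n\}$ satisfies $\langle\mathbf Z,h\rangle\le(1-c)n$. By Lemma 1(i), $\ker X$ misses $E$ w.h.p. If $\|\hat h\|_2^2\ge n$, then convexity of $F$ puts a multiple of $\hat h$ in $E$. ∎

### 6.3. Uniform success of the weighted program

For $w\in[0,1]^p$ and $\chi>0$ define
$$D_\chi(w)=\sum_{j\in S}(Z_j-\chi w_js_j)^2+\sum_{j\notin S}(|Z_j|-\chi w_j)_+^2 .$$

**Lemma 4.** Let $\mathcal W\subset[0,1]^p$ be deterministic. Suppose that $\sup_{w\in\mathcal W}D_\chi(w)\le\delta'p$ w.h.p., for some $\delta'<\delta$. Then w.h.p. $\beta$ is the unique solution of (1.3) for all $w\in\mathcal W$.

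*Proof.* If $\beta$ is not the unique solution for $w$, then $\ker X$ contains some $h\ne0$ with
$$\sum_{j\in S}w_js_jh_j+\sum_{j\notin S}w_j|h_j|\le0 .$$
Any such $h$ satisfies $\langle\xi,h\rangle\le0$ whenever $\xi_j=w_js_j$ on $S$ and $|\xi_j|\le w_j$ off $S$. Hence
$$\langle\mathbf Z,h\rangle\le\min_\xi\|\mathbf Z-\chi\xi\|_2\,\|h\|_2=D_\chi(w)^{1/2}\|h\|_2 .$$
Apply Lemma 1(i) to the set of all $h\neq0$ that satisfy the first inequality for some $w\in\mathcal W$. ∎

For the rest of Section 6, $\chi$ is the minimizer in (1.2). Call $w^\circ\in[0,1]^p$ a *$\rho$-reference* if it equals one off $S$, is a nonincreasing function of $|\beta_j|$ on $S$, and satisfies $\sum_{j\in S}(1-(w_j^\circ)^2)\ge\rho p$.

**Lemma 5.** Let $\rho\in(0,\epsilon)$ and $b\ge0$. If
$$\sqrt\delta>\sqrt{M_1(\epsilon)-\chi^2\rho}+\chi b,$$
then w.h.p. $\beta$ is the unique solution of (1.3) for every $w\in[0,1]^p$ within Euclidean distance $b\sqrt p$ of a $\rho$-reference.

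*Proof.* List $S$ in order of decreasing $|\beta_j|$. For a reference $w^\circ$, summation by parts bounds $|\sum_{j\in S}w^\circ_js_jZ_j|$ by twice the largest absolute partial sum of the $s_jZ_j$. That quantity is $O_P(\sqrt p)$ by Kolmogorov's inequality. Expanding the squares gives, uniformly in $w^\circ$,
$$D_\chi(w^\circ)\le p\big(M_1(\epsilon)-\chi^2\rho\big)+o_P(p).$$
Since $D_\chi(w)^{1/2}\le D_\chi(w^\circ)^{1/2}+\chi\|w-w^\circ\|_2$, Lemma 4 applies. ∎

### 6.4. Deriving the improvement

Fix a small $\zeta\in(0,\epsilon/2)$ and put $K=2/\sqrt\zeta$. Let $\mu$ be the $(k-\lfloor\zeta p\rfloor)$-th largest entry of $|\beta|$. At least $\zeta p$ indices of $S$ have $|\beta_j|\le\mu$, and at least $k-\zeta p$ have $|\beta_j|\ge\mu$.

Suppose that
$$\delta>M_1(\epsilon)-\chi^2\zeta\,\Phi(-K). \tag{6.2}$$
By (6.1), Lemma 3 applies with $\sigma_p=\mu/K$. So w.h.p.
$$\|\hat h\|_2^2\le\zeta p\mu^2/4. \tag{6.3}$$
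On this event, at most $\zeta p$ entries of $|\hat h|$ reach $\mu/2$. Hence $U=\{j:|\hat\beta_j|\ge\mu/2\}$ contains at least $k-2\zeta p$ indices of $S$ and at most $\zeta p$ nulls.

*Rule A.* Either $U\subset T_k$, or $T_k\subset U$ and $|T_k|=k$. In both cases the symmetric difference of $T_k$ and $S$ has at most $4\zeta p$ elements. Let $w^\circ$ equal $\omega_0$ on $S$ and one elsewhere. Then $\|w-w^\circ\|_2\le2\sqrt{\zeta p}$. For large $p$, $w^\circ$ is a $\rho$-reference with $\rho=\epsilon(1-\omega_0^2)/2$.

*Rule B.* Take $\zeta<\min\{(1-f)\epsilon/2,\ f\epsilon/10\}$. For large $p$ we have $|U|\ge fk$, so $\tau\ge\mu/2$. Put $w_j^\circ=\omega(|\beta_j|/\tau)$, and let $\Lambda$ be the Lipschitz constant of $\omega$. By (6.3),
$$\|w-w^\circ\|_2\le\Lambda\|\hat h\|_2/\tau\le\Lambda\sqrt{\zeta p}.$$
At least $\lfloor fk\rfloor$ entries of $|\hat\beta|$ reach $\tau$, while at most $4\zeta p$ entries of $|\hat h|$ reach $\tau/2$. So at least $f\epsilon p/2$ indices have $|\beta_j|\ge\tau/2$. Thus $w^\circ$ is a $\rho$-reference with $\rho=f\epsilon(1-\omega(1/2)^2)/2$. It is random, which Lemma 5 allows.

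In both cases $\rho>0$ does not depend on $\zeta$, and Lemma 5 applies with $b=C\sqrt\zeta$ for a constant $C$ that depends only on the rule. Together with (6.2), this gives
$$\delta_W(\epsilon)\le\max\Big\{M_1(\epsilon)-\chi^2\zeta\Phi(-K),\ \Big(\sqrt{M_1(\epsilon)-\chi^2\rho}+C\chi\sqrt\zeta\Big)^2\Big\}.$$
For small $\zeta$, both terms are less than $M_1(\epsilon)$. ∎

## 7. Proof of Theorem 3.2

### 7.1. Roadmap of the proof

At $\delta=\delta_c(\epsilon)$ the error $\hat h$ need not be small, so a norm bound is no longer enough.

1. Section 7.2 finds the distribution of $\hat\beta$.
2. Section 7.3 estimates its parameters for small $\epsilon$.
3. Sections 7.4 and 7.5 prove parts (i) and (ii).

The key quantity is the fraction of the support that $\hat\beta$ detects. It is at least of order $L^{-c^2/2}$ for every signal, up to small changes in $c$, and no larger for equal amplitudes. Reweighting needs a fraction of about $L^{-1/2}$. The two orders meet at $c=1$.

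For a law $\pi$ on $[-\infty,\infty]$ define
$$R(\pi,\chi)=\int r(a,\chi)\,d\pi(a),\qquad P(\pi,\chi)=\int\mathbb P(|a+Z|>\chi)\,d\pi(a).$$
Also put $v(u)=(u-\eta(u;\chi))/\chi\in[-1,1]$.

### 7.2. Characterizing the solution of (1.1)

**Proposition 1.** Suppose that the empirical distribution of $\beta$ converges weakly on $[-\infty,\infty]$ to a law $\pi$ with $\pi(0<|a|<\infty)>0$. Suppose also that $R(\pi,\chi)=P(\pi,\chi)=\delta$ for some $\chi>0$. Then, for any deterministic $1$-Lipschitz functions $\psi_j$,
$$\frac1p\sum_j\Big[\psi_j(\hat\beta_j)-\mathbb E\,\psi_j\big(\eta(\beta_j+Z;\chi)\big)\Big]\to0$$
in probability. Moreover, $F(\hat h)/p\to-g$ in probability, where
$$g=\int\big(|a|-a\,\mathbb E\,v(a+Z)\big)\,d\pi(a)$$
and the integrand is zero at $\pm\infty$.

*Proof.* Put $h^*_j=\eta(\beta_j+Z_j;\chi)-\beta_j$ and $v_j^*=v(\beta_j+Z_j)$. Then $\mathbf Z=h^*+\chi v^*$ and $\langle v^*,\beta+h^*\rangle=\|\beta+h^*\|_1$. Define
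$$G=\sum_j(|\beta_j|-v_j^*\beta_j),\qquad G_0=\sum_j|\beta_j|(1-|v_j^*|)\le G.$$

The summands of $G$ and $G_0$, and the entries of $|h^*|$, are at most $2(|Z_j|+\chi)$. Their moments are continuous functions of $\beta_j\in[-\infty,\infty]$. By the law of large numbers and Stein's identity, in probability,
$$\frac{\|h^*\|_2^2}p\to R(\pi,\chi)=\delta,\qquad\frac{\langle\mathbf Z,h^*\rangle}p\to P(\pi,\chi)=\delta,\qquad\frac Gp\to g,\qquad\frac{G_0}p\to g_0 .$$
The assumption on $\pi$ gives $g\ge g_0>0$. The first two limits give $\langle v^*,h^*\rangle=o_P(p)$. Hence
$$F(h^*)=\langle v^*,h^*\rangle-G=-gp+o_P(p).$$

Fix $\zeta\in(0,g/2)$ and let $E=\{h:F(h)\le-(g-\zeta)p\}$. This set is compact and convex, and it does not contain zero.

*Step 1: $\hat h\in E$ w.h.p.* The function $F$ is $\sqrt p$-Lipschitz. So with $t=\zeta/2$, the vector $h=h^*+t\mathbf Z$ lies in $E$ w.h.p. Since $\delta<1$,
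$$\frac{\langle\mathbf Z,h\rangle^2}{p\|h\|_2^2}\to\frac{(\delta+t)^2}{\delta+2t\delta+t^2}>\delta .$$
By Lemma 1(ii), $\ker X$ meets $E$ w.h.p. The minimizer $\hat h$ then lies in $E$.

*Step 2: localization.* Define
$$\Delta(h)=\|\beta+h\|_1-\langle v^*,\beta+h\rangle\ge0 .$$
This function is $2\sqrt p$-Lipschitz, and for every $h$,
$$\langle\mathbf Z,h\rangle=\langle h^*,h\rangle+\chi\big(F(h)+G-\Delta(h)\big). \tag{7.1}$$
The following estimates hold w.h.p. simultaneously for all $h\in E$ with $\langle\mathbf Z,h\rangle\ge(1-\zeta)\sqrt n\,\|h\|_2$. The constants $C$ do not depend on $\zeta$.

Put $t=\|h\|_2/\|h^*\|_2$. We have $F(h)+G\le2\zeta p$ and $\|h^*\|_2\le(1+\zeta)\sqrt n$. The Lipschitz bound on $F$ gives $\|h\|_2\ge g\sqrt p/2$. Therefore (7.1) yields
$$\big(\|h^*\|_2\|h\|_2-\langle h^*,h\rangle\big)+\chi\Delta(h)\le2\zeta\sqrt n\,\|h\|_2+2\chi\zeta p\le C\zeta tp .$$
Both terms on the left are nonnegative. It follows that
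$$\|h-th^*\|_2^2=2t\big(\|h^*\|_2\|h\|_2-\langle h^*,h\rangle\big)\le C\zeta t^2p,\qquad\Delta(th^*)\le C\sqrt\zeta\,tp .$$
If $|v_j^*|<1$, then $h_j^*=-\beta_j$, so $\beta_j+th_j^*=(1-t)\beta_j$. Thus $\Delta(th^*)\ge|1-t|\,G_0$, which gives $|1-t|\le C\sqrt\zeta\,t$. For small $\zeta$ we conclude that
$$\|h-h^*\|_2\le C\sqrt{\zeta p}. \tag{7.2}$$

*Step 3: conclusion.* Put
$$A(h)=\frac1p\sum_j\big[\psi_j(\beta_j+h_j)-\mathbb E\,\psi_j(\beta_j+h_j^*)\big].$$
This deterministic function is $p^{-1/2}$-Lipschitz, and $A(h^*)\to0$ in probability.

Given $\theta>0$, choose $\zeta$ with $C\sqrt\zeta<\theta/2$. By (7.2), w.h.p. every $h\in E$ with $|A(h)|\ge\theta$ satisfies $\langle\mathbf Z,h\rangle<(1-\zeta)\sqrt n\,\|h\|_2$. By Lemma 1(i), w.h.p. no such $h$ lies in $\ker X$. Step 1 now gives $|A(\hat h)|<\theta$ w.h.p.

The claim about $F(\hat h)$ is the case $\psi_j(x)=|x|$. ∎

### 7.3. Estimating the fixed point

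Put $\nu=\sqrt{2L}$, so that $\delta_c(\epsilon)=\epsilon(\nu^2-2c\nu\sqrt{\log L})$. From now on, $O(\cdot)$ and $o(\cdot)$ refer to $\epsilon\to0$, and they are uniform in $\pi$ and $\delta$.

Taking $\chi=\nu$ in (1.2) and using (2.1), we get for small $\epsilon$ and any $\epsilon'\in(0,1)$
$$M_1(\epsilon')\le\epsilon'(1+\nu^2)+\epsilon. \tag{7.3}$$

Let $\pi_\sigma$ be the image of $\pi$ under $a\mapsto a/\sigma$. Let $\pi_0$ and $\pi_\infty$ be its weak limits as $\sigma\to0$ and $\sigma\to\infty$. Both limits are supported on $\{0,\pm\infty\}$. Their masses at infinity are $\pi(a\ne0)$ and $\pi(|a|=\infty)$, respectively.

**Lemma 6.** Let $\epsilon$ be small, $\epsilon L\le\delta\le3\epsilon L$, and $\pi(a\ne0)\le\epsilon$. For each $\sigma\in[0,\infty]$, the equation $P(\pi_\sigma,\chi)=\delta$ has a unique solution $\chi_\sigma$. The map $\sigma\mapsto R(\pi_\sigma,\chi_\sigma)$ is continuous on $[0,\infty]$, and
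$$2\Phi(-\chi_\sigma)\le\delta,\qquad\nu^2-O(\log L)\le\chi_\sigma^2\le\nu^2,\qquad r(0,\chi_\sigma)=O(\epsilon).$$

*Proof.* The function $P(\pi_\sigma,\chi)$ is jointly continuous. It decreases strictly in $\chi$ from $1$ to a limit that is at most $\epsilon$. This gives existence, uniqueness and continuity.

Since $\mathbb P(|a+Z|>\chi)\ge2\Phi(-\chi)$ for all $a$, we have $\delta-\epsilon\le2\Phi(-\chi_\sigma)\le\delta$. Because $2\Phi(-\nu)\le\epsilon<\delta-\epsilon$, we get $\chi_\sigma\le\nu$.

For $\chi\ge1$ we have $2\Phi(-\chi)\ge\phi(\chi)/\chi$. So $\phi(\chi_\sigma)\le\chi_\sigma\delta$, which gives the lower bound on $\chi_\sigma^2$. With (2.1), it also gives $r(0,\chi_\sigma)\le4\delta/\chi_\sigma^2=O(\epsilon)$. ∎

### 7.4. Proof of part (i)

Fix $c\in(0,1)$, a small $\epsilon$, and $\delta>\delta_c(\epsilon)$. Recall that $f=L^{-1/2}\log L$ and $m=\lfloor fk\rfloor$.

*Step 1: the weighted program.* Let $\mathcal W$ consist of the weights that vanish on a set $T$ with $|T|=m$ and $|T\setminus S|\le m/10$, and equal one elsewhere. We compare $D_\nu(w)$ with $D_\nu(\mathbf 1)$.

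An index $j\in T\cap S$ changes the sum by
$$Z_j^2-(Z_j-\nu s_j)^2\le-\nu^2/2+2\nu(|Z_j|-\nu/4)_+ .$$
An index $j\in T\setminus S$ changes it by
$$Z_j^2-\eta^2(Z_j;\nu)\le2\nu^2+2\nu(|Z_j|-\nu)_+ .$$
Therefore
$$\sup_{w\in\mathcal W}D_\nu(w)\le D_\nu(\mathbf 1)-\frac{m\nu^2}4+2\nu\sum_{j\in S}(|Z_j|-\nu/4)_++2\nu\sum_{j\notin S}(|Z_j|-\nu)_+ .$$
Divided by $p$, the right side converges in probability to $\epsilon(\nu^2-f\nu^2/4+O(1))$. This is less than $\delta_c(\epsilon)$, because $f\nu^2/4=\frac12\sqrt L\log L$.

By Lemma 4, it now suffices to find a level $\theta>0$ such that, w.h.p.,
$$\#\{j:|\hat\beta_j|\ge\theta\}\ge m,\qquad\#\{j\notin S:|\hat\beta_j|\ge\theta\}\le m/10. \tag{7.4}$$

*Step 2: normalization.* It is enough to show that every subsequence has a further subsequence along which (7.4) holds w.h.p. Rescale $\beta$ so that its $2m$-th largest magnitude is one. By compactness, we may assume that its empirical distribution converges to a law $\pi$ on $[-\infty,\infty]$.

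Put $\epsilon'=\pi(a\ne0)$ and $\epsilon''=\pi(|a|=\infty)$. Then $0<\epsilon'\le\epsilon$ and $\epsilon''\le2f\epsilon$. We distinguish two cases.

*Step 3: the case $M_1(\epsilon')\le\delta$.* Let $\chi$ be the minimizer that defines $M_1(\epsilon')$, and fix $\sigma>0$. By Lemma 2,
$$\int Q(a/\sigma,\chi)\,d\pi(a)\le M_1(\epsilon'),$$
and the inequality is strict if $\epsilon'>\epsilon''$. If $\epsilon'=\epsilon''$, then $M_1(\epsilon')<\delta$ by (7.3). Either way the integral is less than $\delta$.

Lemma 3 gives $\|\hat h\|_2^2\le\sigma^2p$ w.h.p. For small $\sigma$, at most $m/10$ entries of $|\hat h|$ then reach $1/2$. At least $2m$ entries of $|\beta|$ reach one, so (7.4) holds with $\theta=1/2$.

*Step 4: the case $M_1(\epsilon')>\delta$.* By (7.3) we have $\delta\le3\epsilon L$ and $\epsilon'>\epsilon''$. Lemma 6 applies, and
$$R(\pi_0,\chi_0)\ge M_1(\epsilon')>\delta,\qquad R(\pi_\infty,\chi_\infty)\le2f\epsilon(1+\nu^2)+O(\epsilon)<\delta .$$
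Hence some $\sigma\in(0,\infty)$ satisfies $R(\pi_\sigma,\chi_\sigma)=\delta$. Replace $\beta$ by $\beta/\sigma$, and write $\pi$ and $\chi$ for $\pi_\sigma$ and $\chi_\sigma$. Proposition 1 now applies.

Fix $c_1\in(c,1)$ and put $z=c_1\sqrt{\log L}$. Define $q\in[0,1]$ by $q\epsilon=\pi(|a|\ge\chi-z)$. By (2.1) and Lemma 6,
$$\frac\delta\epsilon\le q\chi^2+(1-q)(\chi-z)^2+O(1)\le\nu^2-(1-q)(2\chi z-z^2)+O(1).$$
Since $\delta>\delta_c(\epsilon)$ and $\chi/\nu\to1$, this forces $q\ge1-c/c_1-o(1)$. For small $\epsilon$ we therefore have
$$P(\pi,\chi+3)\ge q\epsilon\,\Phi(-z-3)\ge\epsilon L^{-c_1^2/2-o(1)}\ge2f\epsilon .$$
For the nulls we have
$$2\Phi(-\chi-1)\le\delta e^{-\chi}\le f\epsilon/20 .$$

Apply Proposition 1 twice. First take $\psi_j(x)=\min\{(|x|-2)_+,1\}$ for all $j$. Then take $\psi_j(x)=\min\{(|x|-1)_+,1\}$ for the nulls and $\psi_j=0$ on $S$. This gives (7.4) with $\theta=2$. ∎

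### 7.5. Proof of part (ii)

Fix $c>1$, a small $\epsilon$, and $\delta=\delta_c(\epsilon)$. Let $\pi$ have mass $1-\epsilon$ at zero and mass $\epsilon$ at one. By Lemma 6,
$$R(\pi_0,\chi_0)\ge\epsilon\big(\nu^2-O(\log L)\big)>\delta,\qquad R(\pi_\infty,\chi_\infty)=O(\epsilon)<\delta .$$
So $R(\pi_\sigma,\chi_\sigma)=\delta$ for some $\sigma\in(0,\infty)$. The claim is invariant under rescaling of $\beta$, so we may take its nonzero entries equal to $a=1/\sigma$. Proposition 1 then applies with $\chi=\chi_\sigma$.

*Step 1: few nonzero entries are detected.* Fix $c_1\in(1,c)$ and put $z=c_1\sqrt{\log L}$. Then $2\Phi(-z)\le L^{-c_1^2/2}$. By (2.1) and Lemma 6,
$$r(\chi-z,\chi)\ge(\chi-z)^2\big(1-2\Phi(-z)\big)\ge\nu^2-2\nu z-o(\nu)>\delta/\epsilon .$$
Since $\epsilon\,r(a,\chi)\le\delta$ and $r(\cdot,\chi)$ is increasing on $[0,\infty)$, we get $a<\chi-z$. Hence, for small $\epsilon$,
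$$d:=\mathbb P(|a+Z|>\chi)\le L^{-c_1^2/2}<z/\chi. \tag{7.5}$$

Apply Proposition 1 with $\psi_j(x)=\min\{|x|,t\}$ on the nulls and $\psi_j=0$ on $S$. Divide by $t$ and let $t\downarrow0$. This shows that at least $2(1-\epsilon)\Phi(-\chi)\,p-o_P(p)$ nulls have $\hat\beta_j\ne0$.

On the other hand, $\hat\beta$ has at most $n$ nonzero entries, and $\delta=2(1-\epsilon)\Phi(-\chi)+\epsilon d$. So at most $\epsilon dp+o_P(p)$ indices of $S$ have $\hat\beta_j\ne0$. The other indices of $S$ have weight one. Thus, for all allowed weights,
$$\sum_jw_j|\beta_j|\ge p\epsilon a(1-d)-o_P(p). \tag{7.6}$$

*Step 2: $\hat\beta$ remains the better candidate.* We have $\mathbb E\,\eta(a+Z;\chi)\ge0$, so
$$\mathbb E\,v(a+Z)\le a/\chi<1-z/\chi .$$
The last statement of Proposition 1 gives
$$\sum_jw_j|\hat\beta_j|\le\|\hat\beta\|_1=p\epsilon a\,\mathbb E\,v(a+Z)+o_P(p)\le p\epsilon a(1-z/\chi)+o_P(p). \tag{7.7}$$

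By (7.5), (7.6) and (7.7), w.h.p. the feasible vector $\hat\beta$ has a strictly smaller weighted norm than $\beta$, for all allowed weights. This proves part (ii). Letting $c\to1$ in parts (i) and (ii) gives (3.1). ∎
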